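\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rL}{\mathbf L}
\newcommand{\dS}{\mathbb S}
\newcommand{\dP}{\mathbb P}
\newcommand{\Eo}{\mathsf E_0}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\free}{free}

\title{Definable $\Eo$ classes from a tower of Silver conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kanovei and Lyubetsky proved that for each $n\ge3$ there is a minimal
generic extension $\rL[a]$ in which the $\Eo$ class of $a$ is a lightface
$\Pi^1_n$ set without ordinal definable elements, although all countable
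$\Sigma^1_n$ sets of reals are constructible. We give a short
self-contained proof, which also covers $n=2$. The forcing consists of the
finite variants of a single almost increasing $\omega_1$-sequence of
partial functions from $\omega$ to $2$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A definition of a non-empty set need not provide a definition of any of its
members. This difficulty was already debated in the letters of Baire,
Borel, Hadamard and Lebesgue \cite{cinq}, and forcing later showed that it
is real. After a Cohen real is added to $\rL$, for example, the
nonconstructible reals form a definable set with no ordinal definable
($\OD$) member.

Whether such a set of reals can be countable was asked on MathOverflow in
2010. Enayat \cite{ena} suggested using the finite support power of
Jensen's minimal forcing \cite{jen}, and Kanovei and Lyubetsky
\cite{klc} showed that this gives a $\Pi^1_2$ example. In \cite{kl2} they
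obtained a $\Pi^1_2$ example which is one class of the relation $\Eo$,
where $x\mathrel{\Eo}y$ means that $x,y\in2^\omega$ differ in only finitely
many places. In \cite{kln} they showed that the phenomenon can be made to
appear first at any prescribed higher level of the projective hierarchy.
The purpose of this paper is a simpler proof of that result.

\begin{theorem}[Kanovei and Lyubetsky]\label{main}
Let $n\ge2$. There is a generic extension $\rL[a]$ of $\rL$, with
$a\in2^\omega$, in which:
\begin{enumerate}
\item[\rm(i)] $a\notin\OD$, $a$ is minimal over $\rL$, and all $\OD$ reals
are in $\rL$;
\item[\rm(ii)] the class $[a]_{\Eo}$ is lightface $\Pi^1_n$ and has no
$\OD$ element;
\item[\rm(iii)] each countable $\Sigma^1_n$ set of reals is an element of
$\rL$, so that all its members are $\OD$.
\end{enumerate}
\end{theorem}

Minimality means, as usual, that $a\notin\rL$ and that $a\in\rL[y]$ for
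every real $y\in\rL[a]\setminus\rL$. The main theorem of \cite{kln} is the
case $n\ge3$.

\section{Structure of the proof}

The forcing of \cite{kln} is the union of $\omega_1$ countable forcings by
Silver trees. Each is built over its predecessors from a generic sequence of
finite systems of trees, and the whole sequence of forcings is itself
partially generic. Later versions of the method, such as \cite{ww,klp},
also build their forcings from such layers.

Here each stage contributes just \emph{one} Silver condition $p_\alpha$,
which extends all earlier ones up to a finite error. The forcing $\dP$
consists of the finite variants of the $p_\alpha$. This linear shape has
two consequences.

First, two reals which almost extend every $p_\alpha$ can differ only on a
set almost disjoint from every $\dom p_\alpha$. Since $\dP$ adds no
unbounded real, such a set turns out to be finite (Section~\ref{s:class}).
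So the construction need not exclude unwanted generic reals, which was the
task of the regular maps and of the longest density argument in \cite{kln}.

Second, $\dP$ is weakly homogeneous. Hence for (iii) it suffices to show
that a countable $\Sigma^1_n$ set is a \emph{subset} of $\rL$, and the
permutation argument of \cite{kln} is not needed. The inclusion follows from
one induction on formulas, carried out for all constructible translates of
$a$ at once (Section~\ref{s:trans}). This induction replaces the auxiliary
forcing relation of \cite{kln} and its invariance lemmas.

Sections \ref{s:silver} and \ref{s:maps} contain the combinatorics,
Section~\ref{s:tower} defines $\dP$, and Sections
\ref{s:model}--\ref{s:final} study the extension.

Several ideas are borrowed. Sealing dense sets and catching them by
condensation is due to Jensen \cite{jen}. Making a definable construction
generic up to a given projective level goes back to Harrington \cite{har}
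and Kanovei \cite{kan}. The use of Silver conditions closed under finite
changes comes from \cite{kl2}. The inductive clauses behind
Lemma~\ref{open} and the counting of translates in Lemma~\ref{count} are
adapted from \cite{kln}. Lemma~\ref{inj} is the classical minimality
argument for Silver reals, which follows Grigorieff \cite{gri}. Working with
conditions modulo finite changes is familiar from the factorization of
Mathias forcing through $\mathcal P(\omega)/\mathrm{fin}$; compare also the
intermediate models of \cite{ksz}, used in an unpublished construction of
Zapletal that is reported in \cite{kl2}.

Besides the basics of forcing and of the projective hierarchy, we use only
the following textbook facts (see \cite{jech}). Here $\HC$ is the set of
hereditarily countable sets, and definability is without parameters.

\begin{enumerate}
\item[(F1)] Assume $V=\rL$. Then $\HC=\rL_{\omega_1}$. The map
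$\alpha\mapsto\rL_\alpha$, the canonical wellordering $<_{\rL}$, and the map
$x\mapsto\{y:y<_{\rL}x\}$ are $\Delta_1$ over $\HC$. Every countable
elementary submodel of $\rL_{\omega_2}$ collapses to some $\rL_\gamma$.
\item[(F2)] For $k\ge1$, a relation on reals is $\Sigma^1_{k+1}$ iff it is
$\Sigma_k$ over $\HC$. The $\Sigma_k$ relations over $\HC$ are closed under
bounded quantifiers. The class $\rL_{\omega_1}$ is $\Sigma_1$ over $\HC$.
\item[(F3)] Let a forcing in $\rL$ be weakly homogeneous, that is, for any
conditions $p,q$ some automorphism makes $q$ compatible with $p$. Then in its
generic extensions every $\OD$ subset of $\rL$ belongs to $\rL$.
\end{enumerate}

\section{Silver conditions}\label{s:silver}

Let $\dS$ be the set of partial functions $p$ from $\omega$ to $2$ for which
$\free(p)=\omega\setminus\dom p$ is infinite. They are coded by reals in the
obvious way, and they include all finite strings $s\in2^m$. A condition $q$
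\emph{extends} $p$, or is stronger than $p$, if $p\subseteq q$. Conditions
$p,q$ are \emph{compatible} if $p\cup q\in\dS$. For $p\in\dS$ and
$W\subseteq\dS$ put
\begin{gather*}
[p]=\{x\in2^\omega:p\subseteq x\},\qquad [W]=\bigcup_{p\in W}[p],\\
W^\perp=\{p\in\dS:p\text{ is incompatible with every }q\in W\}.
\end{gather*}
For $h\in2^\omega$, let $p+h$ be the pointwise sum modulo $2$, with domain
$\dom p$.

Write $p\subseteq^*q$ if $p\setminus q$ is finite. Call $q$ a \emph{finite
variant} of $p$ if $p\subseteq^*q\subseteq^*p$. For example, if $s\in2^m$
then
\[
s*p=s\cup p\res(\omega\setminus m)
\]
is a finite variant of $p$. By considering $r\cup p\res\free(r)$ we see that
\begin{equation}\label{variant}
\text{if }r\subseteq^*p,\text{ then some finite variant of }p
\text{ extends }r.
\end{equation}

\begin{lemma}[fusion]\label{fusion}
Let $\varnothing\ne Q\subseteq\dS$ be closed under finite variants, and let
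the sets $D_m\subseteq Q$, $m<\omega$, be dense in $Q$. There is $q\in\dS$
such that $s*q$ extends a member of $D_m$ whenever $m\in\free(q)$ and
$s\in2^{m+1}$.
\end{lemma}

\begin{proof}
Take any $q_0\in Q$. Given $q_k\in Q$, let $m_k$ be the $(k+1)$st element of
$\free(q_k)$, and list $2^{m_k+1}$ as $s_1,\dots,s_l$. Put $r_0=q_k$, and
successively choose $r_i\in D_{m_k}$ extending $s_i*r_{i-1}$. Let $q_{k+1}$
be the union of $q_k\res(m_k+1)$ and the part of $r_l$ above $m_k$. Then
$q_k\subseteq q_{k+1}\in Q$, and $r_i\subseteq s_i*q_{k+1}$ for
$i=1,\dots,l$. The union $q=\bigcup_kq_k$ has
$\free(q)=\{m_k:k<\omega\}$, and so it is as required.
\end{proof}

\begin{definition}
A condition $q$ \emph{seals} a set $D\subseteq\dS$ if, for infinitely many
$m$, each $s*q$ with $s\in2^m$ extends a member of $D$.
\end{definition}

If $q$ seals $D$ and $q\subseteq^*q'$, then $q'$ seals $D$ too, because
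$s*q\subseteq s*q'$ for all sufficiently long $s$.

\begin{corollary}\label{seal}
If $Q$ is as above and $C_0,C_1,\dots$ are dense subsets of $Q$, then some
$q\in\dS$ seals every $C_i$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{fusion}, with $D_m$ the set of those $r\in Q$ which extend
a member of each of $C_0,\dots,C_m$.
\end{proof}

\section{Continuous maps}\label{s:maps}

A \emph{table} is a map $2^m\to\omega$, for some $m<\omega$. We apply it to
$x\in2^\omega$ by applying it to $x\res m$. Enumerate the tables recursively
as $\tau_0,\tau_1,\dots$, and for $d\in\omega^\omega$ define
$f_d:2^\omega\to\omega^\omega$ by $f_d(x)(k)=\tau_{d(k)}(x)$. The map
$(d,x)\mapsto f_d(x)$ is total and recursive. By compactness, every
continuous map $2^\omega\to\omega^\omega$ is some $f_d$.

Again by compactness, $f_d$ is injective on $[p]$ iff for each $m$ there is
$l$ such that $f_d(x)\res l$ determines $x\res m$ for $x\in[p]$. Thus
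injectivity on $[p]$, like constancy, is an arithmetical and hence absolute
property of $d,p$. When it holds, each $x\in[p]$ is recursive in $f_d(x)$,
$d$ and $p$.

\begin{lemma}\label{inj}
Let $f:2^\omega\to\omega^\omega$ be continuous. Every $p\in\dS$ has an
extension $q\in\dS$ such that $f$ is constant or injective on $[q]$.
\end{lemma}

\begin{proof}
Let $e_m$ be the characteristic function of $\{m\}$. Call $m$ \emph{idle}
for $r\in\dS$ if $m\in\free(r)$ and $f(x)=f(x+e_m)$ for all $x\in[r]$.

\emph{Case 1: every extension of $p$ has an extension with an idle number.}
Choose $p\subseteq r_0\subseteq r_1\subseteq\cdots$ and numbers $m_k$ idle
for $r_k$, with $\{0,\dots,m_k\}\subseteq\dom r_{k+1}$. Then
$m_0<m_1<\cdots$ and $u=\bigcup_kr_k\in2^\omega$. Let $q$ be the restriction
of $u$ to $\omega\setminus\{m_k:k<\omega\}$; it extends $p$. Given
$x\in[q]$, let $x_k$ agree with $u$ below $m_k$ and with $x$ elsewhere. Then
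$x_0=x$, $x_k\in[r_k]$, and $x_{k+1}$ is $x_k$ or $x_k+e_{m_k}$. So all
$f(x_k)$ are equal. As $x_k\to u$, we get $f(x)=f(u)$. Thus $f$ is constant
on $[q]$.

\emph{Case 2: some $p'\supseteq p$ has no extension with an idle number.}
Identifying $\free(p')$ with $\omega$, we may assume that $p'=\varnothing$.
Write $r^{-m}$ for $r$ with $m$ removed from its domain, and let
\[
D_m=\{r\in\dS:f(x)\ne f(y)\text{ for all }x,y\in[r^{-m}]
\text{ with }x(m)\ne y(m)\}.
\]
This set is dense. Indeed, given $r$, the number $m$ is not idle for
$r^{-m}$, so $f(x)\ne f(x+e_m)$ for some $x\in[r^{-m}]$. By continuity,
$r\cup(x\res l)^{-m}\in D_m$ for large $l$.

Take $q$ from Lemma~\ref{fusion} with $Q=\dS$. Suppose that $x,y\in[q]$
first differ at $m$, and put $s=x\res(m+1)$. Then $m\in\free(q)$, so $s*q$
extends some $r\in D_m$. Both $x$ and $y$ lie in $[r^{-m}]$, whence
$f(x)\ne f(y)$.
\end{proof}

\section{The tower}\label{s:tower}

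\textbf{Throughout this section we work in $\rL$.} Fix $n\ge2$, and a
lightface $\Sigma^1_{n-1}$ set $U\subseteq\omega^\omega\times\dS$ universal
for the boldface $\mathbf\Sigma^1_{n-1}$ subsets of $\dS$. List
$\omega^\omega$ in $<_{\rL}$-increasing order as
$\langle c_\alpha:0<\alpha<\omega_1\rangle$, and let
$U_\alpha=\{p:(c_\alpha,p)\in U\}$. Let $M_\alpha$ be the first level
$\rL_\beta$ which contains a map from $\omega$ onto $\alpha$. It is
countable.

\begin{definition}\label{tower}
Put $p_0=\varnothing$. For $0<\alpha<\omega_1$, let $\dP_\alpha$ be the set
of all finite variants of the conditions $p_\xi$, $\xi<\alpha$. Let
$p_\alpha$ be the $<_{\rL}$-least $p\in\dS$ such that
\begin{enumerate}
\item[(A)] $p_\xi\subseteq^*p$ for all $\xi<\alpha$;
\item[(B)] $p$ seals every dense subset of $\dP_\alpha$ that belongs to
$M_\alpha$;
\item[(C)] either $p\in U_\alpha$, or no $q\in U_\alpha$ satisfies
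$p\subseteq^*q$.
\end{enumerate}
The sequence $\langle p_\alpha:\alpha<\omega_1\rangle$ is \emph{the tower}.
Our forcing is $\dP=\bigcup_\alpha\dP_\alpha$, ordered by extension.
\end{definition}

To see that such a $p$ exists, note that for $\xi<\alpha$ the set
$\{r\in\dP_\alpha:p_\xi\subseteq^*r\}$ is dense in $\dP_\alpha$, by
\eqref{variant} and (A) at the earlier stages. By Corollary~\ref{seal}, some
$p$ seals these sets and all those in (B). This $p$ satisfies (A) and (B).
If it fails (C), replace it by some $q\in U_\alpha$ with $p\subseteq^*q$,
which satisfies all three requirements.

Any two members of $\dP$ are $\subseteq^*$-comparable. So, by
\eqref{variant},
\begin{equation}\label{absorb}
\text{for each }p\in\dP\text{, the set }\{r\in\dP:p\subseteq^*r\}
\text{ is dense in }\dP.
\end{equation}

\begin{lemma}\label{def}
$\dP$ is $\Sigma_{n-1}$ over $\rL_{\omega_1}$.
\end{lemma}

\begin{proof}
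By (F1), the maps $\alpha\mapsto c_\alpha$ and $\alpha\mapsto M_\alpha$ are
$\Delta_1$. Hence (A) and (B) are $\Delta_1$ in $p$ and
$\langle p_\xi:\xi<\alpha\rangle$. Clause (C) is the disjunction of a
$\Sigma^1_{n-1}$ and a $\Pi^1_{n-1}$ property of $p,c_\alpha$, so it is
$\Delta_{n-1}$ by (F2). Choosing the least $p$ adds only a quantifier
bounded by the set of $<_{\rL}$-predecessors of $p$. Thus being a countable
initial segment of the tower is $\Delta_{n-1}$. Finally, $r\in\dP$ iff $r$ is
a finite variant of a term of some such segment.
\end{proof}

\begin{lemma}\label{catch}
If $D_k$, $k<\omega$, are dense subsets of $\dP$, then some $p_\alpha$ seals
all of them.
\end{lemma}

\begin{proof}
Take a countable $N\prec\rL_{\omega_2}$ which contains the tower and each
$D_k$. Let $\pi:N\to\rL_\gamma$ be its collapse, and let
$\alpha=N\cap\omega_1=\pi(\omega_1)$. By elementarity,
$\dP\cap N=\dP_\alpha$, and $D_k\cap N$ is dense in $\dP_\alpha$. Since
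$\pi$ fixes conditions, $D_k\cap N=\pi(D_k)\in\rL_\gamma$. Now $\alpha$ is
uncountable in $\rL_\gamma$, so $\rL_\gamma\subseteq M_\alpha$. By (B),
$p_\alpha$ seals $D_k\cap N$, and hence $D_k$.
\end{proof}

\begin{lemma}\label{gen}
Let $W\subseteq\dS$ be $\mathbf\Sigma^1_{n-1}$. Every $r\in\dP$ has an
extension in $\dP$ which extends a member of $W$ or lies in $W^\perp$.
\end{lemma}

\begin{proof}
The set of $q\in\dS$ which extend both $r$ and some member of $W$ is
$\mathbf\Sigma^1_{n-1}$, so it equals some $U_\alpha$. If
$p_\alpha\in U_\alpha$, then $p_\alpha$ is the required extension. Otherwise
use \eqref{absorb} to find $r'\in\dP$ with $r\subseteq r'$ and
$p_\alpha\subseteq^*r'$. If $r'$ were compatible with some $w\in W$, then
$q=r'\cup w$ would satisfy $p_\alpha\subseteq^*q\in U_\alpha$, contrary to
(C). So $r'\in W^\perp$.
\end{proof}

\section{The generic extension}\label{s:model}

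Let $G\subseteq\dP$ be generic over $\rL$, and put $a=\bigcup G$.
\textbf{From now on we work in $\rL[G]$.} The symbols $\dS$ and $W^\perp$
keep their meaning in $\rL$, while $[p]$ and $[W]$ are computed in $\rL[G]$.

Since $\dP$ is closed under finite variants, density gives
$a\in2^\omega\setminus\rL$. By \eqref{absorb}, $p\subseteq^*a$ for all
$p\in\dP$. Moreover,
\[
G=\{p\in\dP:p\subseteq a\},
\]
so that $\rL[G]=\rL[a]$. Indeed, let $p\in\dP$ and $p\subseteq a$. By
\eqref{absorb}, some $r\in G$ contains all but finitely many pairs of $p$.
Each remaining pair lies in some member of $G$. Thus a member of $G$ extends
$p$, and $p\in G$.

We also note a special case of Lemma~\ref{gen}, in which
$W^\perp=\varnothing$:
\begin{equation}\label{borel}
\begin{gathered}
\text{$G$ meets every $W\subseteq\dS$ which, in $\rL$, is Borel,}\\
\text{dense in $\dS$, and closed under extension.}
\end{gathered}
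\end{equation}

\begin{lemma}\label{read}
Every $y\in\omega^\omega$ has the form $f_d(a)$ with $d\in\rL$.
\end{lemma}

\begin{proof}
Let $\dot y$ be a name for $y$, forced to lie in $\omega^\omega$. By
Lemma~\ref{catch}, some $p\in\dP$ seals all the sets
$D_k=\{r\in\dP:r\text{ decides }\dot y(k)\}$. In $\rL$, choose numbers
$m_k\ge k$ and tables $t_k:2^{m_k}\to\omega$ such that $s*p$ forces
$\dot y(k)=t_k(s)$ for every $s\in2^{m_k}$. Since $p\subseteq^*a$, for all
large $k$ the condition $(a\res m_k)*p$ is contained in $a$, and so belongs
to $G$. For these $k$ we have $y(k)=t_k(a\res m_k)$. Replace the finitely
many other tables by constant tables with the correct values, and let $d$
code the resulting sequence.
\end{proof}

\begin{corollary}\label{bound}
Every $y\in\omega^\omega$ is bounded pointwise by some
$g\in\omega^\omega\cap\rL$. Consequently $\omega_1^{\rL}=\omega_1$.
\end{corollary}

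\begin{proof}
If $y=f_d(a)$, let $g(k)$ be the largest value of $\tau_{d(k)}$. If
$\omega_1^{\rL}$ were countable, then so would be $\omega^\omega\cap\rL$,
and diagonalization would give a $y$ with no such bound.
\end{proof}

\begin{corollary}\label{min}
If $y\in\omega^\omega\setminus\rL$, then there are $d\in\rL$ and $p\in G$
such that $y=f_d(a)$ and $f_d$ is injective on $[p]$. In particular
$a\in\rL[y]$.
\end{corollary}

\begin{proof}
Take $d$ from Lemma~\ref{read}. By Lemma~\ref{inj} and \eqref{borel}, $f_d$
is constant or injective on $[p]$ for some $p\in G$. The first alternative
would put $y$ in $\rL$, since $[p]$ contains constructible reals.
\end{proof}

\begin{lemma}\label{hom}
Every $\OD$ subset of $\rL$ belongs to $\rL$.
\end{lemma}

\begin{proof}
Let $p,q\in\dP$, say with $p\subseteq^*q$. Let $h$ be the characteristic
function of the finite set on which $p,q$ are both defined and disagree. Then
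$r\mapsto r+h$ is an automorphism of $\dP$. The union $p\cup(q+h)$ is a
finite variant of $q$, so it is in $\dP$. Thus $\dP$ is weakly homogeneous,
and (F3) applies.
\end{proof}

\section{Definability of the $\Eo$ class}\label{s:class}

\begin{lemma}\label{class}
$[a]_{\Eo}=\{x\in2^\omega:p\subseteq^*x\text{ for all }p\in\dP\}$.
\end{lemma}

\begin{proof}
The right-hand side contains $a$ and is $\Eo$-invariant. Suppose that it
contains some $x$ for which $Z=\{j:x(j)\ne a(j)\}$ is infinite. Both $x$ and
$a$ almost extend each $p\in\dP$, so $Z\cap\dom p$ is finite for all
$p\in\dP$.

By Corollary~\ref{bound}, there is $g\in\rL$ such that $Z$ meets every
interval $I_k=\{k,\dots,g(k)\}$. In $\rL$, the set
\[
W=\{p\in\dS:I_k\subseteq\dom p\text{ for infinitely many }k\}
\]
is Borel and closed under extension. It is also dense: given a condition,
alternately reserve a free number and fill in an interval $I_k$ lying
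beyond it. By \eqref{borel}, there is $p\in G\cap W$. Then $Z\cap\dom p$ is
infinite, a contradiction.
\end{proof}

\begin{corollary}\label{pi}
$[a]_{\Eo}$ is lightface $\Pi^1_n$.
\end{corollary}

\begin{proof}
Since $\omega_1$ is preserved, the structure in Lemma~\ref{def} is the
$\rL_{\omega_1}$ of the extension, which is $\Sigma_1$ over $\HC$.
Relativizing the definition of $\dP$ to it shows that $\dP$ is
$\Sigma_{n-1}$ over $\HC$. By Lemma~\ref{class}, $[a]_{\Eo}$ is $\Pi_{n-1}$
over $\HC$. Now apply (F2).
\end{proof}

\section{Translates of the generic real}\label{s:trans}

Let $A=\{a+h:h\in2^\omega\cap\rL\}$. We will show that every $\Sigma^1_n$
property of a real in $A$ is guaranteed, within $A$, by a Silver condition.
The next lemma lists all that is needed about $A$.

\begin{lemma}\label{trans}
Let $b\in A$.
\begin{enumerate}
\item[\rm(a)] Every $y\in\omega^\omega$ has the form $f_d(b)$ with
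$d\in\rL$.
\item[\rm(b)] If $p,q\in\dS$ and $b\in[p]\cap[q]$, then $p,q$ are
compatible.
\item[\rm(c)] If $V\in\rL$ is a $\mathbf\Sigma^1_{n-1}$ subset of $\dS$ in
$\rL$, then $b$ lies in exactly one of $[V]$ and $[V^\perp]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=a+h$ with $h\in\rL$. Part (a) follows from Lemma~\ref{read}, since
for $d\in\rL$ the map $x\mapsto f_d(x+h)$ also has a code in $\rL$. In (b),
$p\cup q$ is a constructible subfunction of $b\notin\rL$, so its domain is
not cofinite. For (c), apply Lemma~\ref{gen} to $W=\{p+h:p\in V\}$. This
gives $a\in[W]\cup[W^\perp]$, that is, $b\in[V]\cup[V^\perp]$. By (b), $b$
cannot lie in both sets.
\end{proof}

\begin{lemma}\label{open}
Let $1\le m\le n$, and let $\varphi(x,c)$ be a $\Sigma^1_m$ formula, where
$x$ ranges over $2^\omega$ and $c$ over $\omega^\omega$. There is in $\rL$ a
family of sets $W_c\subseteq\dS$ such that the relation $p\in W_c$ is
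$\Sigma^1_m$ in $\rL$, and
\[
\varphi(b,c)\iff b\in[W_c]\qquad
\text{for all }b\in A\text{ and }c\in\omega^\omega\cap\rL.
\]
\end{lemma}

\begin{proof}
We use induction on $m$. Write $\varphi(x,c)$ as
$\exists y\in\omega^\omega\,\psi(x,y,c)$, where $\psi$ is $\Pi^0_1$ if $m=1$
and $\Pi^1_{m-1}$ if $m>1$. We first find in $\rL$ a family of sets
$V_{c,d}\subseteq\dS$ such that, for $b\in A$ and $c,d\in\rL$,
\begin{equation}\label{neg}
\neg\psi(b,f_d(b),c)\iff b\in[V_{c,d}].
\end{equation}

If $m=1$, then $\neg\psi(x,f_d(x),c)$ is $\Sigma^0_1$, so it has the form
$\exists k\,R(x\res k,c\res k,d\res k)$ with $R$ recursive. Let $V_{c,d}$
consist of the strings $s\in2^k$, $k<\omega$, that satisfy
$R(s,c\res k,d\res k)$. The relation $p\in V_{c,d}^\perp$ is then
arithmetical.

If $m>1$, then $\neg\psi(x,f_d(x),c)$ is $\Sigma^1_{m-1}$. The sets
$V_{c,d}$ are given by the induction hypothesis, with the pair $c,d$ coded
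as one real. The relation $p\in V_{c,d}^\perp$ is then $\Pi^1_{m-1}$ in
$\rL$.

In both cases each $V_{c,d}$ is $\mathbf\Sigma^1_{n-1}$ in $\rL$. Define
$W_c=\bigcup_dV_{c,d}^\perp$ in $\rL$; the relation $p\in W_c$ is
$\Sigma^1_m$ there. By Lemma~\ref{trans}(a), \eqref{neg} and
Lemma~\ref{trans}(c), in this order,
\begin{align*}
\varphi(b,c)&\iff\exists d\in\rL\ \psi(b,f_d(b),c)\\
&\iff\exists d\in\rL\ \bigl(b\notin[V_{c,d}]\bigr)\\
&\iff\exists d\in\rL\ \bigl(b\in[V_{c,d}^\perp]\bigr).
\end{align*}
The last statement says that $b\in[W_c]$.
\end{proof}

\section{Countable sets and the end of the proof}\label{s:final}

\begin{lemma}\label{count}
Let $Y\subseteq\omega^\omega$ be countable and $\Sigma^1_n$, possibly with a
constructible real as a parameter. Then $Y\in\rL$.
\end{lemma}

\begin{proof}
The set $Y$ is $\OD$, so by Lemma~\ref{hom} it suffices to show that
$Y\subseteq\rL$. Suppose that $y\in Y\setminus\rL$. By Corollary~\ref{min},
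there are $d\in\rL$ and $p\in G$ such that $y=f_d(a)$ and $f_d$ is injective
on $[p]$.

The statement $f_d(x)\in Y$ is $\Sigma^1_n$ with a constructible parameter,
and it holds for $x=a$. By Lemma~\ref{open}, there is $q\in\dS$ with
$a\in[q]$ such that $f_d(b)\in Y$ for all $b\in A\cap[q]$. By
Lemma~\ref{trans}(b), $r=p\cup q$ is in $\dS$. Thus $f_d$ maps $A\cap[r]$
injectively into $Y$.

But $A\cap[r]$ contains $a+h$ for every $h\in2^\omega\cap\rL$ which vanishes
on $\dom r$. There are uncountably many such $h$, since $\free(r)$ is an
infinite constructible set and $\omega_1^{\rL}=\omega_1$. So $Y$ is
uncountable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the extension $\rL[G]=\rL[a]$ of Section~\ref{s:model}. By
Lemma~\ref{hom}, all its $\OD$ reals are constructible. Since $a\notin\rL$,
neither $a$ nor any other member of $[a]_{\Eo}$ is $\OD$. The real $a$ is
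minimal by Corollary~\ref{min}, and $[a]_{\Eo}$ is lightface $\Pi^1_n$ by
Corollary~\ref{pi}. This proves (i) and (ii). Part (iii) follows from
Lemma~\ref{count}.
\end{proof}

\end{document}
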